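\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lap}{(-\Delta)^\gamma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\Dt}{\tilde D_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Inviscid limits of Leray--Hopf solutions]{The inviscid limits of Leray--Hopf solutions of the fractional Navier--Stokes equations}
\author{Claude}
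\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the vanishing viscosity limits of Leray--Hopf solutions of the unforced Navier--Stokes equations on $\T^3$ with dissipation $\nu\lap$, $\gamma<1/3$, for a dense set of initial data. The datum is kept fixed as $\nu\to0$. The limits are exactly the subsolutions of the Euler equations with non-increasing energy. In particular, every weak Euler solution with that datum and non-increasing energy is a strong limit. The approximating solutions satisfy the energy equality at almost every time, so the energy lost in the limit is the limit of the viscous dissipation. For shear flows of regularity exactly $C^\beta$ we find a sharp threshold: viscosity selects the stationary flow if $\beta>1-2\gamma$, and it selects nothing if $\beta<1-2\gamma$. The proof rests on a convex integration scheme without gluing, which prescribes the dissipation as well as the energy.
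\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\nu\to0$ in the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t v+\dv(v\otimes v)+\nabla p+\nu\lap v=0\\
\dv v=0\\
v(\cdot,0)=u_0
\end{array}\right.
\end{equation}
on $\T^3\times[0,T]$, where $\T^3=\R^3/\Z^3$ and $u_0$ belongs to the space $L^2_\sigma$ of square integrable solenoidal fields. We write
\[
D[v]=\int_{\T^3}|(-\Delta)^{\gamma/2}v|^2\,dx,\qquad E_0=\tfrac12\|u_0\|_{L^2}^2 .
\]
A \emph{weak solution} is a distributional solution in $C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^\gamma)$. It is a \emph{Leray--Hopf solution} if
\[
\tfrac12\|v(t)\|_{L^2}^2+\nu\int_s^tD[v]\le\tfrac12\|v(s)\|_{L^2}^2
\]
for $s=0$ and for almost every $s$, and for all $t\in[s,T]$. We call a weak solution \emph{balanced} if it satisfies the energy equality
\begin{equation}\label{balanced}
\tfrac12\|v(t)\|_{L^2}^2+\nu\int_0^tD[v]=E_0\qquad\text{for a.e. }t\in[0,T].
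\end{equation}
Balanced solutions are Leray--Hopf solutions, by weak lower semicontinuity.

At fixed viscosity, Leray--Hopf solutions are not unique. This was proved for $\gamma<1/5$ by Colombo, De Lellis and De Rosa \cite{CDD} and for $\gamma<1/3$ by De Rosa \cite{DR}. In the latter range Gorini \cite{Go} showed that the data for which it happens are dense. For $\gamma=1$ we refer to \cite{ABC} in the forced case and to \cite{HWY,HQSZ} in the unforced one.

The inviscid limit is less well understood. One would like to know whether viscosity singles out some of the many solutions of the Euler equations, and whether the dissipative ones can arise from viscous dissipation. Bardos, Titi and Wiedemann \cite{BTW} proved that for $\gamma=1$ and shear flow data viscosity does select one solution. Buckmaster and Vicol \cite{BV} obtained H\"older continuous Euler flows as limits of Navier--Stokes solutions, but not in the Leray--Hopf class. De Rosa \cite[Theorem 1.3]{DR} obtained certain dissipative H\"older Euler flows as limits of Leray--Hopf solutions of \eqref{NS}. There the data are not kept fixed, and the viscous dissipation tends to zero. A positive limit of the viscous dissipation is known in the presence of $\nu$-dependent forces, see for instance \cite{BDL}. Interior weak limits of Navier--Stokes flows, with no common initial datum, are studied in \cite{RF}.

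Here we answer both questions for $\gamma<1/3$, with no force and with a fixed datum. The candidate limits are the following objects, which go back to DiPerna and Majda \cite{DM}.

\begin{definition}
A \emph{dissipative subsolution} with datum $u_0$ is a pair $(u,S)$, where $u\in C_w([0,T];L^2_\sigma)$ and $S(t)$ is a weakly-$*$ measurable family of measures with values in symmetric matrices, such that
\[
\partial_tu+\dv S+\nabla p=0,\qquad u(0)=u_0,\qquad S(t)\ge u(t)\otimes u(t)\ \text{ for a.e. }t,
\]
and such that $\frac12\tr S(t)(\T^3)$ agrees a.e.\ with a non-increasing function $E(t)\le E_0$. A family $v^\nu$ \emph{generates} $(u,S)$ if, as $\nu\to0$, $v^\nu\to u$ in $C_w([0,T];L^2)$ and $v^\nu\otimes v^\nu\to S$ in distributions.
\end{definition}

The case $S=u\otimes u$ is that of weak Euler solutions with non-increasing energy. By compactness, any sequence of Leray--Hopf solutions with datum $u_0$ and $\nu\to0$ has a subsequence which generates a dissipative subsolution. Our main result says that there is no other restriction.

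\begin{theorem}\label{t:main}
Let $0<\gamma<1/3$. There is a set $\mathcal D$ of H\"older continuous fields, dense in $L^2_\sigma$, with the following property. Let $u_0\in\mathcal D$, $T>0$, and let $(u,S)$ be any dissipative subsolution with datum $u_0$. Then for all small $\nu>0$ there are balanced solutions $v^\nu$ of \eqref{NS}, with the same datum $u_0$, which generate $(u,S)$. Moreover:
\begin{itemize}
\item[(a)] $\nu\int_0^tD[v^\nu]\to E_0-E(t)$ at every continuity point $t\in(0,T)$ of $E$;
\item[(b)] if $S=u\otimes u$, then $v^\nu\to u$ strongly in $L^2(\T^3\times[0,T])$.
\end{itemize}
\end{theorem}

Each $u_0\in\mathcal D$ has infinitely many dissipative subsolutions, including some with $E(t)<E_0$ for all $t>0$ (Remark \ref{r:many}). Thus (a) gives Kolmogorov's zeroth law for unforced solutions with a fixed datum. It also follows that uniqueness fails, for small $\nu$, even among balanced solutions.

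Some condition on the datum is necessary. For shear flows we identify the sharp one.

\begin{theorem}\label{t:shear}
Let $0<\beta<1$ and $u_0=f(x_1)e_2$, where $f\in C^\beta(\T)$ satisfies $\|f(\cdot+h)-f\|_{L^2}\ge c_0|h|^\beta$ for some $c_0>0$ and all small $h$.
\begin{itemize}
\item[(a)] If $0<\gamma\le1$ and $\beta>1-2\gamma$, then \eqref{NS} has a unique Leray--Hopf solution, and it converges uniformly to the stationary flow $u_0$ as $\nu\to0$.
\item[(b)] If $0<\gamma<1/3$ and $\beta<1-2\gamma$, then the conclusion of Theorem \ref{t:main} holds for $u_0$.
\end{itemize}
\end{theorem}

An example is $f(x)=\sum_n2^{-\beta n}\sin(2\pi2^nx)$. Part (a) is the easy analogue of \cite{BTW}. For the Kolmogorov exponent $\beta=1/3$, there is exactly one inviscid limit if $\gamma>1/3$, while every dissipative subsolution is a limit if $\gamma<1/3$.

If the data are only required to converge, no condition on $u_0$ is needed.

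\begin{theorem}\label{t:all}
Let $0<\gamma<1/3$, let $u_0\in L^2_\sigma$ be arbitrary and let $(u,S)$ be a dissipative subsolution with datum $u_0$. Then $(u,S)$ is generated by balanced solutions whose data converge to $u_0$ strongly in $L^2$, and \emph{(a)} and \emph{(b)} of Theorem \ref{t:main} hold.
\end{theorem}

This is a viscous counterpart of the theorem of Sz\'ekelyhidi and Wiedemann \cite{SW}, in which measure-valued solutions are generated by weak solutions of the Euler equations.

The proofs use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS10,DLS13} and the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. The scheme of \cite{DR} follows \cite{Is,BDSV} and glues exact solutions. Ours switches the perturbation off near the ends of each time interval, and leaves the stress there to later steps. The estimates then depend on time, an idea due to Buckmaster \cite{Bu} and developed in \cite{BDS}. The advantage is that different time intervals never interact. Each of them carries an amount of energy which has to be dissipated in it, and by adapting the lengths of the next intervals we make viscosity dissipate exactly that amount. One step multiplies the typical stress by about $r\ll1$ and the inverse time scale by about $r^{-1}$. The minimal dissipation is then multiplied by about $r^{1-\gamma}r^{-2\gamma}$, which explains the condition $\gamma<1/3$.

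To start from a fixed datum, we take the energy of the perturbations from the small scales of $u_0$. For the Euler equations this was done for vortex sheets in \cite{Sz}, and by a time-dependent damping of the high frequencies in \cite{CZZ}. We need a sharper form of the idea, in which almost all the released energy is still available at a positive time. Convexity then lets us reach an arbitrary subsolution.

We stress the limits of these results. We do not enlarge the range $\gamma<1/3$ of \cite{DR}, and our construction says nothing about $\gamma=1$. The solutions $v^\nu$ are not claimed to be continuous, and \eqref{balanced} is proved for almost every time only.

\section{Proof of Theorems \ref{t:main} and \ref{t:all}}

From now on $0<\gamma<1/3$, except in the proof of Theorem \ref{t:shear}(a). We denote by $\|\cdot\|_0$ the supremum norm and by $\|\cdot\|_*$ the norm dual to $C^1(\T^3)$, and we set $D_t=\partial_t+v\cdot\nabla$. We denote by $\RR$ the antidivergence of \cite{DLS13}. It is a Fourier multiplier of order $-1$, bounded on $L^\infty$, such that $\RR f$ is symmetric and $\dv\RR f=f-\int f$.

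\subsection{Blocks}
We work with smooth solutions of the Navier--Stokes--Reynolds system
\begin{equation}\label{NSR}
\partial_tv+\dv(v\otimes v+R)+\nabla p+\nu\lap v=0,\qquad\dv v=0,
\end{equation}
with $R$ symmetric. Fix $L\ge1$, $A\ge2$ and $0<\kappa<1/5$ such that
\begin{equation}\label{kappa}
(1-2\kappa)(1-\gamma)>2\gamma(1+\kappa)^2 .
\end{equation}
This holds for all small $\kappa$ because $\gamma<1/3$. Put $\sigma=2\gamma(1+\kappa)<1$. The constant $K$ below is provided by Theorem \ref{t:block}.

\begin{definition}
A \emph{block} consists of an interval $I=[t_0,t_0+\tau]$, a smooth solution $(v,R)$ of \eqref{NSR} on $\T^3\times I$, and numbers $\delta\in[\tau^L,1]$, $E$ and $m$. With
\[
\rho=\delta^{1/2}\tau,\qquad c=\nu\,\delta^{1-\gamma}\tau^{1-\sigma},
\]
we require
\begin{gather}
(A^{-1}+\tau^{\kappa^2/2})\Id\le\delta^{-1}R\le(A-\tau^{\kappa^2/2})\Id,\label{B1}\\
\|v\|_0\le\tau^{-L},\quad\|\nabla v\|_0\le\tau^{-1},\quad\|\nabla^2v\|_0\le(\tau\rho)^{-1},\quad\|\nabla D_tv\|_0\le\tau^{-2},\label{B2}\\
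\|\nabla R\|_0\le\delta\rho^{-1},\qquad\|D_tR\|_0\le\delta\tau^{-1},\label{B3}\\
\tfrac12\int_{\T^3}(|v|^2+\tr R)(t)\,dx+\nu\int_{t_0}^tD[v]=E\qquad\text{for all }t\in I,\label{B4}\\
Kc\le m\le\delta\tau^{2\kappa}.\label{B5}
\end{gather}
\end{definition}

The number $m$ is the additional energy to be dissipated during $I$. The number $c$ is, up to constants, the dissipation of the first perturbation. All our theorems are deduced from the following statement, proved in Sections \ref{s:ind} and \ref{s:scheme}.

\begin{theorem}\label{t:block}
There are $K\ge1$, $\tau_*>0$ and $C$, depending only on $\gamma,\kappa,L,A$, with the following property. For every $\nu>0$ and every block with $\tau\le\tau_*$ there is a weak solution $v_\infty$ of the equations \eqref{NS} on $I$, equal to $v$ at both endpoints of $I$, such that
\begin{gather}
\tfrac12\|v_\infty(t)\|_{L^2}^2+\nu\int_{t_0}^tD[v_\infty]=E\ \text{ for a.e. }t\in I,\qquad\nu\int_ID[v_\infty]=\nu\int_ID[v]+m,\label{out1}\\
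\|v_\infty-v\|_*+\|v_\infty\otimes v_\infty-v\otimes v-R\|_*\le C(1+E)\tau^{\kappa^2}\quad\text{a.e. in }I.\label{out2}
\end{gather}
\end{theorem}

We will produce blocks as follows. Suppose that $(v,R_0)$ solves \eqref{NSR} and that a function $e(t)$ and a partition of the time interval are given. On each interval $I=[t_0,t_0+\tau]$ of the partition we set
\begin{equation}\label{attach}
E=e(t_0),\qquad m=e(t_0)-e(t_0+\tau)-\nu\int_ID[v],\qquad R=R_0+\alpha(t)\Id,
\end{equation}
where $\alpha$ is determined by \eqref{B4}. Since $\frac{d}{dt}\frac12\|v\|_{L^2}^2+\nu D[v]=\int R_0:\nabla v$, we have
\begin{equation}\label{alpha}
|\alpha'|\lesssim\|R_0\|_0\|\nabla v\|_0+\|D_tR_0\|_0 .
\end{equation}
If \eqref{attach} defines blocks, the solutions given by Theorem \ref{t:block} fit together into one weak solution. By \eqref{out1}, its dissipation over $I$ is $e(t_0)-e(t_0+\tau)$. Hence the sum of its kinetic energy and accumulated dissipation is a.e.\ equal to a single constant.

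\subsection{Following a smooth subsolution}

\begin{lemma}\label{l:track}
Let $(\tilde u,\tilde S)$ be smooth on $\T^3\times[t_1,T]$, with $\partial_t\tilde u+\dv\tilde S+\nabla p=0$, $\dv\tilde u=0$ and $\tilde S\ge\tilde u\otimes\tilde u$. Assume that $\tilde E=\frac12\int\tr\tilde S\,dx$ is non-increasing and at most $E_0$. Let $0<\omega<1$ and $C_0=12(E_0+1)$. Let $d_\nu$ be solenoidal fields, bounded in every $C^k$, and $e_\nu$ numbers, such that
\[
\|d_\nu\|_0\le\omega/C_0,\qquad\tilde E(t_1)+\omega\le e_\nu\le E_0+1 .
\]
Then for all small $\nu$ there are weak solutions $v^\nu$ on $[t_1,T]$ with $v^\nu(t_1)=\tilde u(t_1)+d_\nu$,
\[
\tfrac12\|v^\nu(t)\|_{L^2}^2+\nu\int_{t_1}^tD[v^\nu]=e_\nu\quad\text{for a.e. }t,
\]
and
\[
\limsup_{\nu\to0}\ \operatorname*{ess\,sup}_{t\ge t_1+\omega}\big(\|v^\nu-\tilde u\|_*+\|v^\nu\otimes v^\nu-\tilde S\|_*\big)\lesssim\omega
\]
with an absolute constant.
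\end{lemma}

\begin{proof}
Set
\[
v=\tilde u+d_\nu,\qquad\varpi=\frac\omega{C_0}(|\tilde u|^2+2),\qquad R_0=\tilde S-v\otimes v+\varpi\Id-\nu\RR\lap v .
\]
Then $(v,R_0)$ solves \eqref{NSR}. Since $v\otimes v-\tilde u\otimes\tilde u\le\varpi\Id$, we have $R_0\ge-O(\nu)\Id$. Moreover $\frac32\int\varpi\,dx\le\omega/4$.

Let $\zeta$ be smooth and non-increasing, with $\zeta(t_1)=1$ and $\zeta=0$ for $t\ge t_1+\omega$. Define $e=\tilde E+g$, where
\[
g(t)=\omega\Big(1-\frac{t-t_1}{2(T-t_1)}\Big)+\big(e_\nu-\tilde E(t_1)-\omega\big)\zeta(t).
\]
Then $e(t_1)=e_\nu$ and $g\ge\omega/2$, and $g\le\omega$ for $t\ge t_1+\omega$. The derivative $e'$ lies between two negative constants independent of $\nu$.

Divide $[t_1,T]$ into equal intervals of length $\tau\simeq\nu$, and use \eqref{attach} with $\delta=1$, $L=1$. We find
\[
\tfrac32\alpha=g-\tfrac32\int\varpi\,dx+O(\nu)\ge\omega/5 .
\]
So \eqref{B1} holds with some $A$ independent of $\nu$. The left hand sides of \eqref{B2} and \eqref{B3} are bounded uniformly in $\nu$, by \eqref{alpha}. Finally $m\simeq\tau$ and $c=\nu\tau^{1-\sigma}=o(\tau)$, which gives \eqref{B5}. Thus we have blocks for small $\nu$. We conclude by Theorem \ref{t:block}, because $v\otimes v+R=\tilde S+(\varpi+\alpha)\Id+O(\nu)$.
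\end{proof}

\subsection{Proof of the theorems}
We start with three remarks on dissipative subsolutions.
\begin{itemize}
\item Every datum has one: take a weak limit of Galerkin approximations of the Euler equations.
\item Every dissipative subsolution extends beyond $T$. Indeed $\frac12\|u(T)\|^2_{L^2}\le E(T-)$, so we can restart from $u(T)$.
\item The equation, the inequality $S\ge u\otimes u$ and the monotonicity of $E$ are preserved by convex combinations, by Jensen's inequality. Hence they are preserved by mollification in space and by averaging over future times.
\end{itemize}

For $\ell>0$ let
\[
u_0^\ell=e^{\ell^2\Delta}u_0,\qquad G(\ell)=\tfrac12\|u_0\|_{L^2}^2-\tfrac12\|u_0^\ell\|_{L^2}^2 .
\]

\begin{definition}
A datum $u_0$ has \emph{property} (P) if for every $\eta>0$ there are $t_1,\ell\in(0,\eta)$, with $0<G(\ell)<1$, such that the following holds. For all small $\nu$ there is a balanced solution $v^\nu$ on $[0,t_1]$ with datum $u_0$ and
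\[
\nu\int_0^{t_1}D[v^\nu]\le\eta\,G(\ell),\qquad\|v^\nu(t_1)-u_0^\ell\|_0\le\eta\,G(\ell),
\]
and the fields $v^\nu(t_1)$ are bounded in every $C^k$.
\end{definition}

In Section \ref{s:initial} we prove the following.

\begin{proposition}\label{p:data}
Property \emph{(P)} holds for a dense set $\mathcal D\subset L^2_\sigma$ of H\"older continuous fields, and for the data of Theorem \ref{t:shear}\emph{(b)}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} and of Theorem \ref{t:shear}(b)]
Let $u_0$ have property (P). Fix $0<\vartheta<\min\{1,T\}$, and take $t_1$, $\ell$ and $v^\nu$ corresponding to $\eta=\vartheta/(4C_0)$. Write $G=G(\ell)$. Let $(u',S')$ be a dissipative subsolution with datum $u_0^\ell$. Its energy is at most $E_0-G$. The pair
\[
(1-\vartheta)\big(e^{\ell^2\Delta}u,\ e^{\ell^2\Delta}S\big)+\vartheta\,(u',S')
\]
has initial value $u_0^\ell$, and its energy is non-increasing and at most $E_0-\vartheta G$.

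Mollify this pair in space, average it over future times, and delay it by $t_1$. We obtain a smooth pair $(\tilde u,\tilde S)$ on $[t_1,T]$ as in Lemma \ref{l:track}, with $\tilde E\le E_0-\vartheta G$. We choose first the spatial scale and then the temporal scale smaller than $\vartheta$, and so small that $\|\tilde u(t_1)-u_0^\ell\|_0\le\eta G$.

Now Lemma \ref{l:track} applies with
\[
\omega=\vartheta G/2,\qquad d_\nu=v^\nu(t_1)-\tilde u(t_1),\qquad e_\nu=E_0-\nu\int_0^{t_1}D[v^\nu].
\]
It extends $v^\nu$ to a balanced solution on $[0,T]$.

As $\vartheta\to0$, we have $t_1,\omega\to0$ and $(\tilde u,\tilde S)\to(u,S)$ in distributions. Balanced solutions are bounded in $L^\infty_tL^2_x$, with time derivative bounded in $L^\infty_tH^{-3}_x$. So, letting $\vartheta=\vartheta(\nu)\to0$ slowly enough, we get a family which generates $(u,S)$.

By \eqref{balanced}, the non-increasing functions $E_0-\nu\int_0^tD[v^\nu]$ converge to $E$ in distributions. This gives (a). If $S=u\otimes u$, the norms of $v^\nu$ in $L^2(\T^3\times[0,T])$ converge to that of $u$. This gives (b).
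\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Extend $(u,S)$ beyond $T+1$ and mollify it, at scales smaller than $\omega$, to a smooth pair on $[0,T+1]$. Apply Lemma \ref{l:track} with $t_1=0$, $d_\nu=0$ and $e_\nu=E_0+\omega$. Choose a time $s_\nu\in(0,\nu)$ at which the energy identity holds. Then $v^\nu(\cdot+s_\nu)$ is a balanced solution.

If $\omega=\omega(\nu)\to0$ slowly enough, these solutions generate $(u,S)$. Their data converge weakly to $u_0$ and have energy at most $E_0+\omega$, so they converge strongly. Statements (a) and (b) follow as before.
\end{proof}

\section{Estimates near the initial time and proof of Theorem \ref{t:shear}}\label{s:initial}

\subsection{A criterion}
Let $0\le\beta<1-2\gamma$. Fix $0<\eps<1/5$ so small that $\kappa=\eps$ satisfies \eqref{kappa} and
\begin{equation}\label{eps}
2\gamma\beta+2\gamma(1+\eps)(1-\beta+2\eps)<1-\beta-2\eps .
\end{equation}
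Throughout this section $\ell=\ell(t)$ is defined by $t=\ell^{1-\beta-\eps}$. Norms are taken at time $t$, and all asymptotics are as $t\to0$, uniformly in $\nu\in[0,1]$.

\begin{lemma}\label{l:start}
Suppose that for each $\nu\in[0,1]$ there is a smooth solution $(v,R_0)$ of \eqref{NSR} for $0<t<1$, with $\|v\|_0\lesssim1$ and $v(t)\to u_0$ in $L^2$, such that
\begin{gather}
\ell^{2\beta+\eps/2}\lesssim G(\ell)\lesssim\ell^{2\beta},\qquad\|R_0\|_0=o(G(\ell)),\label{H1}\\
E_0-\tfrac12\|v(t)\|_{L^2}^2-\nu\int_0^tD[v]=(1+o(1))\,G(\ell),\label{H2}\\
\|\nabla v\|_0+\ell\|\nabla^2v\|_0+\|\nabla D_tv\|_0^{1/2}\lesssim\ell^{\beta-1},\qquad\ell\|\nabla R_0\|_0+\ell^{1-\beta}\|D_tR_0\|_0\lesssim\ell^{2\beta}.\label{H3}
\end{gather}
Then for all small $t_1$ and all $\nu\in(0,1]$ there is a balanced solution $v^\nu$ on $[0,t_1]$ with datum $u_0$, such that
\[
v^\nu(t_1)=v(t_1),\qquad\nu\int_0^{t_1}D[v^\nu]=\nu\int_0^{t_1}D[v]+\ell(t_1)^{2\beta+\eps}.
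\]
\end{lemma}

\begin{proof}
Divide $(0,t_1]$ into infinitely many intervals $[t_0,t_0+\tau]$ with $\tau\simeq\ell(t_0)^{1-\beta+2\eps}$. This is possible since $\tau/t_0\simeq\ell^{3\eps}\to0$. Use \eqref{attach} with $\kappa=\eps$, $A=2$, $L$ large depending on $\beta$, and
\[
e(t)=E_0-\nu\int_0^tD[v]-\ell(t)^{2\beta+\eps},\qquad\delta=G(\ell(t_0)).
\]
By Plancherel's identity, $G(\ell)\le G(\ell')\le(\ell'/\ell)^2G(\ell)$ for $\ell\le\ell'$. So $G(\ell(t))=(1+o(1))\delta$ on each interval. From \eqref{H1} and \eqref{H2} we get $R=(\frac23\Id+o(1))\delta$, which gives \eqref{B1}.

Since $\rho\lesssim\ell^{1+2\eps}$, the bounds \eqref{B2} and \eqref{B3} follow from \eqref{H1}, \eqref{H3} and \eqref{alpha}. Next,
\[
m\simeq\ell^{2\beta+\eps}\,\tau/t_0\simeq\ell^{2\beta+4\eps}=o(\delta\tau^{2\eps}),\qquad
c/m\lesssim\ell^{\,1-\beta-2\eps-2\gamma\beta-\sigma(1-\beta+2\eps)} .
\]
The last exponent is positive by \eqref{eps}, so \eqref{B5} holds as well.

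Thus we have blocks if $t_1$ is small, and Theorem \ref{t:block} gives a solution on $(0,t_1]$. It attains $u_0$ weakly by \eqref{out2}. Its dissipation up to a partition point $t_0$ is $E_0-e(t_0)$, so it is balanced by \eqref{out1}.
\end{proof}

\begin{remark}\label{r:many}
Take $\nu=0$ in the hypotheses of Lemma \ref{l:start}, and let $t_1$ be small. Let $E$ be any non-increasing function with $E_0-\frac12G(\ell(t))\le E(t)\le E_0$ on $[0,t_1]$. Choose $\alpha(t)$ so that $S=v\otimes v+R_0+\alpha\Id$ has energy $E$. By \eqref{H1} and \eqref{H2}, $S>v\otimes v$. Hence $(v,S)$ is a dissipative subsolution, and it extends to $[0,T]$. So all the data considered below have infinitely many dissipative subsolutions, with a freely prescribed loss of energy near $t=0$.
\end{remark}

\subsection{Shear flows}
Let $u_0=f(x_1)e_2$ be as in Theorem \ref{t:shear}(b). The quantity $4G(\ell)$ is the average of $\|f(\cdot+h)-f\|_{L^2}^2$ against the heat kernel at time $2\ell^2$. Hence $G(\ell)\simeq\ell^{2\beta}$. Put
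\[
v=F(x_1,t)e_2=e^{-\nu t\lap}e^{\ell^2\Delta}u_0,\qquad R_0=-(\ell^2)'\,\partial_1F\,(e_1\otimes e_2+e_2\otimes e_1).
\]
This pair solves \eqref{NSR}, and $D_t$ acts on it as $\partial_t$. By \eqref{eps} we have $t\ell^{-2\gamma(1+\eps)}\to0$. Therefore
\[
\|\partial_1^kF\|_0+t\|\partial_t\partial_1^kF\|_0\lesssim\ell^{\beta-k}\qquad\text{for }k\ge1 .
\]
In particular $\|R_0\|_0\lesssim\ell^{1+\beta}/t=\ell^{2\beta+\eps}$, and \eqref{H1} and \eqref{H3} follow.

The left hand side of \eqref{H2} equals
\[
\frac12\sum_{\xi\in2\pi\Z}|\hat f(\xi)|^2\int_0^te^{-2\nu s|\xi|^{2\gamma}}\,\partial_s\big(1-e^{-2\ell(s)^2|\xi|^2}\big)\,ds .
\]
Without the first exponential this would be $G(\ell)$. That exponential is $1+o(1)$ for $|\xi|\le\ell^{-1-\eps}$. The other modes carry energy $O(G(\ell^{1+\eps}))=o(G(\ell))$. This proves \eqref{H2}.

For fixed $t_1$ and $\nu\to0$, we have $v(t_1)\to u_0^{\ell(t_1)}$ in every $C^k$, and
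\[
\nu\int_0^{t_1}D[v]\le E_0-\tfrac12\|e^{-\nu t_1\lap}u_0\|_{L^2}^2\to0 .
\]
Since $\ell^{2\beta+\eps}=o(G(\ell))$, Lemma \ref{l:start} gives property (P).

\begin{proof}[Proof of Theorem \ref{t:shear}(a)]
The shear flow $U=e^{-\nu t\lap}u_0$ solves \eqref{NS}, is smooth for $t>0$ and satisfies the energy equality. Moreover $\|\nabla U(t)\|_0\lesssim(\nu t)^{-(1-\beta)/(2\gamma)}$, which is integrable near $0$ when $\beta>1-2\gamma$.

Let $v$ be a Leray--Hopf solution. Test its equation with $U$ on $[s,t]$, let $s\to0$, and add the energy relations of $v$ and $U$. This yields
\[
\|(v-U)(t)\|_{L^2}^2\le2\int_0^t\|\nabla U\|_0\,\|v-U\|_{L^2}^2\,ds .
\]
So $v=U$ by Gr\"onwall's inequality. Clearly $U\to u_0$ uniformly as $\nu\to0$.
\end{proof}

\subsection{The dense set}
Now take $\beta=0$, so that $t=\ell^{1-\eps}$. Let $\beta'=\eps/8$ and $\lambda_n=2^{2^n}$. We define $\mathcal D$ as the set of fields
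\[
u_0=\bar u+f(x_1)e_2,\qquad f(y)=a\sum_{n\ge1}\lambda_n^{-\beta'}\sin(2\pi\lambda_ny),
\]
with $\bar u$ smooth and solenoidal and $a>0$. It is dense in $L^2_\sigma$ and contained in $C^{\beta'}$. If $\lambda_n\le\ell^{-1}<\lambda_{n+1}$ and $n$ is large, the mode $\lambda_{n+1}=\lambda_n^2$ gives
\[
G(\ell)\gtrsim\lambda_{n+1}^{-2\beta'}\ge\ell^{\eps/2}.
\]

Let $X$ be the flow of $\bar u$ and $\Phi$ its inverse. Set
\[
F=e^{\ell^2\partial_y^2}f,\qquad b=(\nabla\Phi)^{-1}e_2,\qquad w=F(\Phi_1,t)\,b,\qquad V=\bar u+w .
\]
We have $\dv b=0$, $b\cdot\nabla\Phi_1=0$ and $(\partial_t+\bar u\cdot\nabla)b=b\cdot\nabla\bar u$. Hence $\dv w=0$ and
\[
\partial_tV+V\cdot\nabla V=\bar u\cdot\nabla\bar u+2w\cdot\nabla\bar u+H+F(\Phi_1,t)^2\,b\cdot\nabla b,\qquad H=(\partial_tF)(\Phi_1,t)\,b .
\]
All four terms on the right have zero mean. The first, second and fourth are divergences, and for $H$ this is seen by the substitution $x=X(y,t)$.

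We correct the terms which are not small by one step of Taylor expansion. With $\mathbb P$ the Leray projection, put
\begin{gather*}
N=\mathbb P(\bar u\cdot\nabla\bar u+2w\cdot\nabla\bar u)+\nu\lap V,\qquad z=-tN,\qquad v=V+z,\\
R_0=-\RR\big(H+F(\Phi_1,t)^2\,b\cdot\nabla b-t\,\partial_tN+\nu\lap z\big)-(V\otimes z+z\otimes V+z\otimes z).
\end{gather*}
Then $(v,R_0)$ solves \eqref{NSR}, and $v(t)\to u_0$ by the estimates below.

Let $|\cdot|_s$, $s\in\R$, be the norm of the H\"older--Zygmund space $B^s_{\infty,\infty}(\T^3)$. These spaces are preserved by smooth diffeomorphisms, by multiplication by smooth functions and by $\mathbb P$. The operator $\RR$ gains one derivative and $\lap$ loses $2\gamma$, see \cite{Tr}.

For real $k\ge0$ we have $|F|_{\beta'+k}\lesssim\ell^{-k}$. We also have $\partial_tF=(\ell^2)'\partial_y^2F$, with $(\ell^2)'\simeq\ell^2/t=\ell^{1+\eps}$. The chain rule then gives, for $j\le2$ and $i\le1$,
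\[
|\partial_t^jw|_{\beta'+k-j}\lesssim\ell^{-k},\qquad|\partial_t^jN|_{\beta'+k-j}\lesssim\ell^{-k-2\gamma},\qquad|\partial_t^iH|_{\beta'+k-1-i}\lesssim\ell^{\eps-k}.
\]
Furthermore $b\cdot\nabla b=O(t)$, and $t\ell^{-2\gamma}\le\ell^\eps$ by \eqref{eps}. We deduce
\[
\|z\|_0+\|R_0\|_0+\ell\|\nabla R_0\|_0+\ell\|\partial_tR_0\|_0\lesssim\ell^\eps,\qquad\|\nabla^i\partial_t^jv\|_0\lesssim\ell^{-i-j}\quad(i+j\le2).
\]
This proves \eqref{H1} and \eqref{H3}.

Next, $V\circ X=\bar u+Fe_2+O(t)=u_0^\ell+O(t)$ uniformly, and $X$ preserves volume. Also
\[
\nu\int_0^tD[v]\lesssim\int_0^t\ell(s)^{-2\gamma}\,ds\lesssim\ell^\eps .
\]
So the left hand side of \eqref{H2} is $G(\ell)+O(\ell^\eps)$, and \eqref{H2} holds.

Finally choose $t_1$ so that $\ell(t_1)=\lambda_n^{-3/2}$, with $n$ large. At that time the modes above $\lambda_n$ are exponentially damped, and $\|\partial_yF\|_0\lesssim\lambda_n=\ell^{-2/3}$. Therefore
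\[
\|v(t_1)-u_0^\ell\|_0\lesssim\ell^\eps+t_1\ell^{-2/3}=o(G(\ell)).
\]
The field $v(t_1)$ is smooth and affine in $\nu$. Lemma \ref{l:start} now gives property (P), and Proposition \ref{p:data} is proved.

\section{The main inductive proposition and proof of Theorem \ref{t:block}}\label{s:ind}

\subsection{Inductive proposition}
One step of the iteration replaces a block by a chain of shorter blocks.

\begin{proposition}\label{p:main}
There are $K\ge1$, $\tau_*>0$ and $C$, depending only on $\gamma,\kappa,L,A$, with the following property. Given $\nu>0$ and a block with $\tau\le\tau_*$, there exist
\begin{itemize}
\item a smooth solenoidal field $w$, which vanishes near the endpoints of $I$;
\item a partition of $I$ into $n\ge\tau^{-\kappa}$ equal intervals $I_j=[t_j,t_{j+1}]$, $0\le j<n$;
\item blocks $(I_j,v',R_j,\delta_j,E_j,m_j)$, all with velocity $v'=v+w$,
\end{itemize}
such that, if $c_j$ denotes the number $c$ of the $j$-th block,
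\begin{gather}
E_j=E-\nu\int_{t_0}^{t_j}D[v']-\sum_{i<j}m_i,\qquad\nu\int_ID[v']+\sum_jm_j=\nu\int_ID[v]+m,\label{P1}\\
m_j\le2Kc_j,\qquad\sum_jm_j\le m-c/C,\qquad\nu\int_ID[w]\le Cc,\label{P2}\\
\|w\|_0^2\le C\delta,\qquad\sum_j\delta_j|I_j|\le\tfrac12\delta\tau,\label{P3}\\
\|w\|_*+\|v'\otimes v'+R_j-v\otimes v-R\|_*\le C(1+E)\tau^{\kappa^2}\quad\text{on }I_j.\label{P4}
\end{gather}
\end{proposition}

\subsection{Proof of Theorem \ref{t:block}}
Apply Proposition \ref{p:main} to the given block, then to each of the new blocks, and so on. Generation $q$ consists of a partition of $I$ into intervals of length at most $\tau^{(1+\kappa)^q}$, a smooth field $v_q$, and a piecewise smooth positive stress $R_q$. The pair $(v_q,R_q)$ solves \eqref{NSR}, and $v_q=v$ at the endpoints of $I$.

Let $M_q$ be the sum of the numbers $m$ in generation $q$. By \eqref{B4}, \eqref{P1} and induction,
\begin{equation}\label{ident}
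0\le E-\tfrac12\int(|v_q|^2+\tr R_q)(t)\,dx-\nu\int_{t_0}^tD[v_q]\le M_q,\qquad\nu\int_ID[v_q]+M_q=\nu\int_ID[v]+m .
\end{equation}
For $q\ge1$, \eqref{P2} gives $M_{q+1}\le(1-\frac1{2KC})M_q$. So $M_q\to0$ geometrically. Moreover
\[
\nu\int_ID[v_{q+1}-v_q]\lesssim M_q,\qquad\int_I\big(\|v_{q+1}-v_q\|_0^2+\|R_q\|_0\big)\,dt\lesssim2^{-q},
\]
by \eqref{P2}, \eqref{B5}, \eqref{P3} and \eqref{B1}. Hence $v_q$ converges in $L^2(I;H^\gamma)$ to a field $v_\infty$, and $R_q\to0$ in $L^1$.

By \eqref{ident}, $\|v_q(t)\|^2_{L^2}\le2E$. By \eqref{P4}, $v_q$ is Cauchy for $\|\cdot\|_*$, uniformly in time. So the convergence also holds in $C_w(I;L^2)$, and $v_\infty$ is a weak solution with the required endpoint values. Passing to the limit in \eqref{ident} gives \eqref{out1}. Summing \eqref{P4} over the generations gives \eqref{out2}.\qed

\section{The convex integration scheme and proof of the inductive proposition}\label{s:scheme}

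Fix a block and set
\[
r=\tau^\kappa,\qquad\mu=r^{1-\kappa},\qquad\theta=r^{1-2\kappa},\qquad\lambda=\lceil(r\rho)^{-1}\rceil .
\]
Thus $r\ll\mu\ll\theta\ll1$, and
\begin{equation}\label{rel}
\delta^{1/2}\lambda\simeq(r\tau)^{-1},\qquad\nu\tau\delta\lambda^{2\gamma}\simeq c\le m\le r^2\delta .
\end{equation}
Implicit constants depend only on $\gamma,\kappa,L,A$ and on the order of the derivatives involved. In particular they do not depend on $K\ge1$. We take $\tau_*$ so small that positive powers of $r$ absorb them.

\subsection{Mollification step}
Let $\varphi$ be a standard spatial mollifier at scale $\mu\rho$. Put $\tilde v=v*\varphi$ and $\Dt=\partial_t+\tilde v\cdot\nabla$. By \eqref{B2},
\[
\|v-\tilde v\|_0\lesssim\mu\delta^{1/2},\qquad\|\nabla\tilde v\|_0\le\tau^{-1},\qquad\|\nabla^{k+2}\tilde v\|_0\lesssim(\tau\rho)^{-1}(\mu\rho)^{-k}\quad(k\ge0).
\]
From the identity
\[
\Dt\tilde v(x)=(D_tv)*\varphi(x)+\int(\tilde v(x)-v(y))\cdot\nabla v(y)\,\varphi(x-y)\,dy
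\]
and the bound on $\nabla D_tv$ we also get
\begin{equation}\label{Dv}
\|\nabla^{k+1}\Dt\tilde v\|_0\lesssim\tau^{-2}(\mu\rho)^{-k},\qquad\|\Dt(v-\tilde v)\|_0\lesssim\mu\delta^{1/2}\tau^{-1}.
\end{equation}

We say that $f\in\OO(a)$ if, for all $k\ge0$,
\[
\|\nabla^kf\|_0+\mu\tau\|\nabla^k\Dt f\|_0\lesssim a\,(\mu\rho)^{-k}.
\]
We say that $f\in\OO_1(a)$ if $f$, $\rho\nabla f$ and $\tau\Dt f$ all belong to $\OO(a)$. Both classes are multiplicative in $a$, and for $a=1$ they are stable under composition with smooth functions. The commutator of $\Dt$ and $\nabla$ is a product of $\nabla\tilde v$ and $\nabla$. Hence $\tau\nabla\tilde v\in\OO(1)$ by \eqref{Dv}, and $\nabla$ maps $\OO(a)$ into $\OO(a/(\mu\rho))$.

Let $X$ be the flow of $\tilde v$ starting at time $t_0$, and let $\Phi$ be its inverse. Thus $\Dt\Phi=0$ and $\det\nabla\Phi=1$. Since $\tau\|\nabla\tilde v\|_0\le1$, the matrices $\nabla\Phi$ and $(\nabla\Phi)^{-1}$ are bounded. The usual transport estimates give $\|\nabla^k\Phi\|_0\lesssim\tau\|\nabla^k\tilde v\|_0$ for $k\ge2$. Together with $\Dt\nabla\Phi=-\nabla\Phi\nabla\tilde v$, this shows that
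\[
\nabla\Phi,\ (\nabla\Phi)^{-1}\in\OO_1(1).
\]

By \eqref{B3}, $R\circ X$ is Lipschitz, with constants $\lesssim\delta/\rho$ in space and $\lesssim\delta/\tau$ in time. Mollify it at scale $\mu\rho$ in space and $\mu\tau$ in time, and compose the result with $\Phi$. We obtain a tensor $\tilde R$, defined at distance at least $\mu\tau$ from the endpoints of $I$, with
\begin{equation}\label{Rt}
A^{-1}\delta\,\Id\le\tilde R\le A\delta\,\Id,\qquad\|R-\tilde R\|_0\lesssim\mu\delta,\qquad\tilde R\in\OO_1(\delta).
\end{equation}
The objects built from $\tilde R$ are considered on this smaller interval.

\subsection{Perturbation and Mikado flows}
We use the following result of \cite{DS}, which is also stated in \cite{BDSV,DR}.

\begin{lemma}
For every compact set $\mathcal N$ of positive definite $3\times3$ matrices there is a smooth map $U:\mathcal N\times\T^3\to\R^3$ such that, for all $B\in\mathcal N$,
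\[
\dv_\xi U=0,\qquad\dv_\xi(U\otimes U)=0,\qquad\int U(B,\xi)\,d\xi=0,\qquad\int U\otimes U(B,\xi)\,d\xi=B .
\]
\end{lemma}

The matrix $B=\delta^{-1}\nabla\Phi\,\tilde R\,\nabla\Phi^T$ belongs to $\OO_1(1)$. It takes values in a compact set $\mathcal N$ which depends only on $A$. Write $U=\curl_\xi\Omega$, with $\Omega$ smooth and of zero mean in $\xi$. Define
\[
\Psi=\frac{\delta^{1/2}}\lambda\nabla\Phi^T\Omega(B,\lambda\Phi),\qquad W=\curl\Psi,\qquad W_o=\delta^{1/2}(\nabla\Phi)^{-1}U(B,\lambda\Phi).
\]

We say that $f\in\WW(a)$ if
\[
f=\sum_{k\in\Z^3\setminus\{0\}}f_k\,e^{2\pi i\lambda k\cdot\Phi},\qquad f_k\in\OO(a|k|^{-N})\ \text{ for every }N.
\]
Since $(\mu\rho)^{-1}\le\lambda$, the gradient maps $\WW(a)$ into $\WW(\lambda a)$. Moreover every $f\in\WW(a)$ satisfies
\begin{equation}\label{osc}
\|\nabla^if\|_0+\mu\tau\|\nabla^i\Dt f\|_0\lesssim a\lambda^i .
\end{equation}

We need three facts. First, $W_o$ is the part of $\curl\Psi$ in which the derivative falls on the phase $\lambda\Phi$. The Fourier coefficients of $\Psi$ are in $\OO_1$, so
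\begin{equation}\label{W1}
W,\,W_o\in\WW(\delta^{1/2}),\qquad W-W_o\in\WW(r\delta^{1/2}).
\end{equation}

Second, since $\tilde v$ is solenoidal,
\[
\Dt W-W\cdot\nabla\tilde v=\curl(\Dt\Psi+\nabla\tilde v^T\Psi)=\curl\Big(\frac{\delta^{1/2}}\lambda\nabla\Phi^T\,\partial_B\Omega(B,\lambda\Phi)[\Dt B]\Big).
\]
Consequently
\begin{equation}\label{W2}
\partial_tW+\dv(\tilde v\otimes W+W\otimes\tilde v)=\Dt W+W\cdot\nabla\tilde v\in\WW(\delta^{1/2}\tau^{-1}).
\end{equation}

Third, $U\otimes U=B+\sum_{k\ne0}C_k(B)e^{2\pi ik\cdot\xi}$ with $C_kk=0$. Hence
\[
W_o\otimes W_o-\tilde R=\delta\sum_{k\neq0}(\nabla\Phi)^{-1}C_k(B)(\nabla\Phi)^{-T}e^{2\pi i\lambda k\cdot\Phi}\in\WW(\delta).
\]
In the divergence of this tensor, the terms in which the derivative falls on the phase vanish. Therefore
\begin{equation}\label{W3}
\dv(W_o\otimes W_o-\tilde R)\in\WW(\delta\rho^{-1}).
\end{equation}

The field $W$ and the fields in \eqref{W2} and \eqref{W3} have zero mean. By Lemma \ref{l:anti} they are the divergences of symmetric tensors $T_1$, $T_2$, $T_3$ respectively, with
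\begin{equation}\label{T}
T:=(\tau^{-1}T_1,T_2,T_3),\qquad\|\nabla^iT\|_0+\mu\tau\|\nabla^i\Dt T\|_0\lesssim r\delta\lambda^i\quad(i\le2).
\end{equation}
Lemma \ref{l:frac} and \eqref{rel} show that $T_4=\nu\lap T_1$ satisfies
\begin{equation}\label{T4}
\|T_4\|_0+\lambda^{-1}\|\nabla T_4\|_0+\mu\tau\|\Dt T_4\|_0\lesssim\nu\lambda^{2\gamma}r\delta\tau\simeq rc\le r\delta .
\end{equation}
Applying Lemma \ref{l:anti} to the rows of $W_o\otimes W_o-\tilde R$, and using \eqref{Rt} and \eqref{W1}, we also get
\begin{equation}\label{weak}
\|W\otimes W-R\|_*\lesssim\mu\delta .
\end{equation}

\subsection{The cut-off and the new Reynolds stress}
Let $\psi:I\to[0,1]$ be smooth, equal to $0$ within distance $\theta\tau$ of the endpoints, and equal to $1$ at distance at least $2\theta\tau$ from them, with $|\psi^{(j)}|\lesssim(\theta\tau)^{-j}$. Put
\[
\chi=1-\theta^{\psi},\qquad h=1-\chi^2=\theta^\psi(2-\theta^\psi).
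\]
Then $\theta\le h\le1$, and $h\le2\theta$ outside a set of length $4\theta\tau$. Since $|\log\theta|/\theta\lesssim1/\mu$, we have
\begin{equation}\label{chi}
|\chi'|+|h'|\lesssim h\,(\mu\tau)^{-1},\qquad|\chi''|\lesssim h\,(\mu\tau)^{-2}.
\end{equation}
The factor $h$ in these bounds is the reason for this choice of $\chi$.

Define $w=\chi W$ and $v'=v+w$. A direct computation shows that $(v',R^\sharp)$ solves \eqref{NSR}, where $R^\sharp=hR-Z$ and
\begin{align*}
Z={}&\chi'T_1+\chi T_2+\chi^2T_3+\chi T_4+\chi^2(\tilde R-R)+\chi^2(W\otimes W-W_o\otimes W_o)\\
&+(v-\tilde v)\otimes w+w\otimes(v-\tilde v).
\end{align*}

The first term is $\lesssim hr\delta/\mu=r^\kappa h\delta$, by \eqref{T} and \eqref{chi}. By the same estimates, its gradient is $\lesssim\lambda h\delta$, and its $\Dt$-derivative is $\lesssim hr\delta/(\mu^2\tau)\le h\delta/(r\tau)$.

For the other terms we use \eqref{B3} and \eqref{Dv}--\eqref{T4}. Each of them is $\lesssim\mu\delta$, has gradient $\lesssim\mu\delta\lambda$, and has $\Dt$-derivative $\lesssim\delta/\tau$. Recall that $h\ge\theta=r^{-\kappa}\mu$.

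The new material derivative is $D_t'=\Dt+(v-\tilde v+w)\cdot\nabla$, and $\lambda|v-\tilde v+w|\lesssim(r\tau)^{-1}$. Thus, at each time,
\begin{equation}\label{Rsharp}
\|Z\|_0\lesssim r^\kappa h\delta,\qquad\|\nabla R^\sharp\|_0\lesssim\lambda h\delta,\qquad\|D_t'R^\sharp\|_0\lesssim\frac{h\delta}{r\tau}.
\end{equation}
For the velocity we use $D_t'v'=D_tv+w\cdot\nabla v+\Dt w+(v-\tilde v+w)\cdot\nabla w$, together with \eqref{B2} and \eqref{osc}. We find
\begin{equation}\label{vprime}
\|w\|_0\lesssim\delta^{1/2},\qquad\|\nabla v'\|_0\lesssim\frac1{r\tau},\qquad\|\nabla^2v'\|_0\lesssim\frac\lambda{r\tau},\qquad\|\nabla D_t'v'\|_0\lesssim\frac1{(r\tau)^2}.
\end{equation}

\subsection{The dissipation and the new partition}
By interpolation, $D[W]\lesssim\delta\lambda^{2\gamma}$. The reverse inequality also holds. Indeed $\|W\|_{L^2}^2\gtrsim\delta$ by \eqref{weak}, we have $\|W\|_{\dot H^{-1}}\lesssim\|T_1\|_0\lesssim\delta^{1/2}\lambda^{-1}$, and
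\[
\|W\|_{L^2}^{1+\gamma}\le\|W\|_{\dot H^\gamma}\|W\|_{\dot H^{-1}}^\gamma .
\]
The cross term is smaller: by \eqref{T4},
\[
\Big|\nu\int\lap w\cdot v\,dx\Big|=\Big|\chi\int T_4:\nabla v\,dx\Big|\lesssim rc/\tau .
\]
Let $m_*=\nu\int_I(D[v']-D[v])$. We conclude that, for some constant $C_1\ge1$,
\begin{equation}\label{burn}
m_*\ge c/C_1,\qquad\nu\int_ID[w]+\nu\int_I\big|D[v']-D[v]\big|\le C_1c .
\end{equation}
We now fix $K=2C_1$. Then $m-m_*\ge m/2\ge Kc/2$.

For $n\ge n_0=\lceil r^{-1-\kappa}\rceil$, divide $I$ into $n$ intervals $I_j=[t_j,t_{j+1}]$ of length $\tau'=\tau/n$. Set
\[
\delta_j=h(t_j)\,\delta,\qquad c_j=\nu\delta_j^{1-\gamma}(\tau')^{1-\sigma},\qquad\Sigma(n)=\sum_jc_j .
\]
By \eqref{chi}, $h=(1+O(r^\kappa))h(t_j)$ on $I_j$. Hence
\[
\Sigma(n)=(1+O(r^\kappa))\,c\,n^\sigma\,\frac1\tau\int_Ih^{1-\gamma}\,dt,\qquad\frac1\tau\int_Ih^{1-\gamma}\,dt\lesssim\theta^{1-\gamma}.
\]
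This is where $\gamma<1/3$ is needed: by \eqref{kappa},
\[
\Sigma(n_0)\lesssim c\,r^{(1-2\kappa)(1-\gamma)-2\gamma(1+\kappa)^2},\qquad\text{so that}\quad\Sigma(n_0)\le c/2 .
\]
In particular $K\Sigma(n_0)\le m-m_*$. Moreover $\Sigma(n+1)\le2\Sigma(n)$ and $\Sigma(n)\to\infty$. So we can choose $n\ge n_0$ with
\[
K\Sigma(n)\le m-m_*\le2K\Sigma(n),\qquad\text{and we set}\quad m_j=(m-m_*)\frac{c_j}{\Sigma(n)} .
\]
Define $E_j$ by \eqref{P1}. Then \eqref{P1} and \eqref{P2} hold, and $m_j\ge Kc_j$. Property \eqref{P3} follows from \eqref{vprime} and $\int_Ih\lesssim\theta\tau$. Since $h\ge\theta$ and $n^{1-2\kappa}\theta\ge1$, we also have
\[
\frac{m_j}{\delta_j}\le\frac m\delta\,\frac{h(t_j)^{-\gamma}}{\sum_ih(t_i)^{1-\gamma}}\le\frac{\tau^{2\kappa}}{n\theta}\le(\tau')^{2\kappa}.
\]
Thus \eqref{B5} holds for the new blocks.

\subsection{The final Reynolds stress and conclusions}
On $I_j$ let $R_j=R^\sharp+\alpha(t)\Id$, where $\alpha$ is chosen so that \eqref{B4} holds with the constant $E_j$. Subtracting \eqref{B4} for the original block, we obtain
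\[
-\tfrac32\alpha=\int v\cdot w\,dx+\tfrac12\chi^2\int(|W|^2-\tr R)\,dx-\tfrac12\int\tr Z\,dx+\nu\int_{t_0}^t(D[v']-D[v])+\sum_{i<j}m_i .
\]
The first term equals $-\chi\int T_1:\nabla v$, which is $O(r\delta)$. The next two are bounded by \eqref{weak} and \eqref{Rsharp}. The last two are at most $m\le r^2\delta$ in absolute value. Using also \eqref{alpha} for $(v',R^\sharp)$, we get
\begin{equation}\label{al2}
|\alpha|\lesssim r^\kappa\delta_j,\qquad|\alpha'|\lesssim\delta_j(r\tau)^{-1}.
\end{equation}

We can now verify the remaining conditions on the new blocks.
\begin{itemize}
\item By \eqref{Rsharp} and \eqref{al2}, $\delta_j^{-1}R_j=\delta^{-1}R+O(r^\kappa)$. Since $\tau'\le r\tau$, the gap $\tau^{\kappa^2/2}-(\tau')^{\kappa^2/2}$ is at least $\frac12r^{\kappa/2}$, which absorbs this error. So \eqref{B1} holds.
\item We have $\tau'\le r^\kappa\,r\tau$ and $\rho_j=\delta_j^{1/2}\tau'\lesssim r^\kappa\lambda^{-1}$. Hence \eqref{Rsharp}, \eqref{vprime} and \eqref{al2} give the derivative bounds in \eqref{B2} and \eqref{B3}. The factor $r^\kappa$ absorbs the constants.
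\item We have $\|v'\|_0\le\tau^{-L}+O(1)\le(\tau')^{-L}$ and $1\ge\delta_j\ge r\tau^L\ge(\tau')^L$.
\end{itemize}

It remains to prove \eqref{P4}. We write
\[
v'\otimes v'+R_j-v\otimes v-R=v\otimes w+w\otimes v+\chi^2(W\otimes W-R)-Z+\alpha\Id .
\]
Since $w=\chi\dv T_1$ and $\|v\|_{L^2}^2\le2E$, an integration by parts gives
\[
\|w\|_*+\|v\otimes w\|_*\lesssim r\delta\tau\,(\tau^{-1}+E^{1/2}).
\]
The other terms are $O(r^\kappa)=O(\tau^{\kappa^2})$ in $\|\cdot\|_*$, by \eqref{weak}, \eqref{Rsharp} and \eqref{al2}. This completes the proof of Proposition \ref{p:main}.\qed

\appendix

\section{A stationary phase estimate}

We keep the notation of Section \ref{s:scheme}. The argument is standard, see \cite{DLS13,DS}. We include it because we need the bound on the material derivative.

\begin{lemma}\label{l:anti}
Let $f\in\WW(a)$ be a vector field. Then $|\int f\,dx|\lesssim a/\lambda$, and there is a symmetric tensor $T$ with $\dv T=f-\int f\,dx$ and
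\[
\|\nabla^iT\|_0+\mu\tau\|\nabla^i\Dt T\|_0\lesssim a\lambda^{i-1}\qquad(i\le2).
\]
\end{lemma}

\begin{proof}
Let $\xi_k=2\pi\nabla\Phi^Tk$, so that $|\xi_k|\simeq|k|$. The symmetric matrices
\[
Q_k=\frac{f_k\otimes\xi_k+\xi_k\otimes f_k}{|\xi_k|^2}-\frac{(f_k\cdot\xi_k)\,\xi_k\otimes\xi_k}{|\xi_k|^4}
\]
satisfy $Q_k\xi_k=f_k$. Hence $T^{(1)}=\sum_k(i\lambda)^{-1}Q_ke^{2\pi i\lambda k\cdot\Phi}$ belongs to $\WW(a/\lambda)$, and
\[
f-\dv T^{(1)}\in\WW\big(a/(\lambda\mu\rho)\big)\subset\WW(ar^\kappa).
\]
After $N$ such steps, $f=\dv T^{(N)}+g$ with $T^{(N)}\in\WW(a/\lambda)$ and $g\in\WW(ar^{N\kappa})$. Set $T=T^{(N)}+\RR g$. The first summand obeys the claimed bounds by \eqref{osc}.

For the second, recall that $\RR$ is bounded on $L^\infty$ and commutes with $\nabla$ and $\partial_t$. We write $\partial_tg=\Dt g-\tilde v\cdot\nabla g$ and $\Dt\RR g=\RR\partial_tg+\tilde v\cdot\nabla\RR g$. Since $\delta\ge\tau^L$ and $\|v\|_0\le\tau^{-L}$, both $\lambda$ and $\|\tilde v\|_0$ are bounded by a fixed power of $\tau^{-1}$. So all the required norms of $\RR g$, as well as $\int f=\int g$, are $\lesssim a\tau^{N\kappa^2-N_0}$, where $N_0$ depends only on $L$. It suffices to take $N$ large.
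\end{proof}

\section{Estimates on the fractional Laplacian}

\begin{lemma}\label{l:frac}
Let $0<\gamma<1/2$ and $\lambda\ge1$. Let $v$ be smooth and solenoidal, and let $T$ be smooth with $\|T\|_0+\lambda^{-1}\|\nabla T\|_0\le a$. Then
\[
\|\lap T\|_0\lesssim a\lambda^{2\gamma},\qquad\|v\cdot\nabla\lap T-\lap(v\cdot\nabla T)\|_0\lesssim a\lambda^{2\gamma}\|\nabla v\|_0 .
\]
\end{lemma}

\begin{proof}
View $T$ and $v$ as periodic functions on $\R^3$. Up to a constant factor, the two expressions are
\[
\int_{\R^3}\frac{T(x)-T(y)}{|x-y|^{3+2\gamma}}\,dy\qquad\text{and}\qquad\int_{\R^3}\frac{(v(y)-v(x))\cdot\nabla T(y)}{|x-y|^{3+2\gamma}}\,dy .
\]
Split both integrals at $|x-y|=\lambda^{-1}$. In the inner region use the bounds on $\nabla T$ and $\nabla v$, and $2\gamma<1$. In the outer region use $\|T\|_0\le a$, after integrating by parts in the second integral with the help of $\dv v=0$. The boundary term satisfies the same bound.
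\end{proof}

\end{document}
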